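\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}

\title[A Short Proof of a Sharp Threshold for Bootstrap Percolation]{A Short Proof of the Sharp Threshold for Bootstrap Percolation in a Random Hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In bootstrap percolation on a hypergraph, a vertex becomes infected once all the other vertices of some hyperedge through it are infected. Using the differential equations method, Morrison and Noel located a sharp threshold for this process in a random subhypergraph of any nearly regular uniform hypergraph with small codegrees and small common neighbourhoods. We give a short proof of their theorem under the same hypotheses. It rests on one elementary count of the structures that can certify an infection. The subcritical case then follows from a union bound, and the supercritical case from a single application of Janson's Inequality.
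\end{abstract}

\maketitle

\section{Introduction}

Let $\cH$ be a hypergraph in which some vertices are initially \emph{infected}. In each round of the \emph{$\cH$-bootstrap process}, introduced by Balogh, Bollob\'as, Morris and Riordan~\cite{BBMR}, we infect every vertex that is the only uninfected vertex of some hyperedge. The initial set \emph{percolates} if the infection reaches the whole of $V(\cH)$.

We study this process when both the initial set and the hypergraph are random. Let $V(\cH)_p$ contain each vertex with probability $p$, and let $\cH_q$ retain each hyperedge with probability $q$, all choices being independent. The \emph{critical probability} $p_c(\cH)$ is the infimum of those $p$ for which $V(\cH)_p$ percolates in $\cH$ with probability at least $1/2$. Confirming a conjecture of Morris, Morrison and Noel~\cite{MN} found the asymptotics of $p_c(\cH_q)$ for a wide class of hypergraphs. Our purpose is to give a short proof of their result.

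We write $\Delta_i(\cH)$ for the largest number of hyperedges containing a given set of $i$ vertices. The \emph{neighbourhood} $N_\cH(v)$ of a vertex $v$ consists of the sets $e\setminus\{v\}$, where $e$ ranges over the hyperedges through $v$. Logarithms are natural.

\begin{defn}[\cite{MN}]\label{def:well}
An $r$-uniform hypergraph $\cH$ is \emph{$(d,\rho,\nu)$-well behaved} if
\begin{enumerate}[(a)]
\item every vertex lies in at least $(1-\rho)d$ and at most $d$ hyperedges,
\item $\Delta_i(\cH)\le\rho\, d^{1-\frac{i-1}{r-1}}$ whenever $2\le i\le r-1$,
\item $|N_\cH(u)\cap N_\cH(v)|\le\rho d$ whenever $u\ne v$, and
\item $\cH$ has at most $\nu$ vertices.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:main}
Fix $r\ge3$ and $c,\alpha,\beta>0$, and set $K:=102r^5$. Let $\cH$ be an $r$-uniform $(d,\log^{-K}d,d^\beta)$-well behaved hypergraph, and let $p:=c\,d^{-1/(r-1)}$ and $q:=\alpha\, d^{-1/(r-1)}$. As $d\to\infty$,
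\[
\PP\big(V(\cH)_p\text{ percolates in }\cH_q\big)=
\begin{cases}
O\big(d^{-1/(r-1)}\big)&\text{if }c^{r-2}\alpha<\frac{(r-2)^{r-2}}{(r-1)^{r-1}},\\[4pt]
1-e^{-\Omega(\log^2d)}&\text{if }c^{r-2}\alpha>\frac{(r-2)^{r-2}}{(r-1)^{r-1}},
\end{cases}
\]
where the implicit constants depend only on $r,c,\alpha$ and $\beta$.
\end{thm}

\begin{rem}
This contains the main theorem of~\cite{MN}, which asserts that the probability tends to $0$ and to $1$ in the two cases. There the exponent $K$ is allowed to depend on $c$ and $\alpha$ as well as on $r$. Our value of $K$ is far from optimised.
\end{rem}

Apply Markov's Inequality to the conditional probabilities, given $\cH_q$, of percolating and of failing to percolate. Since percolation is monotone in $p$, we obtain the following.

\begin{cor}
For $\cH$ and $q$ as in Theorem~\ref{thm:main}, with high probability
\[
p_c(\cH_q)=\left(\frac{r-2}{\alpha^{1/(r-2)}(r-1)^{(r-1)/(r-2)}}+o(1)\right)d^{-1/(r-1)}.
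\]
\end{cor}

\subsection{Related Bootstrap Processes}

Take the vertices of $\cH$ to be the edges of a complete graph, and its hyperedges to be the copies of a fixed graph $G$. We then recover the \emph{graph bootstrap process} of Bollob\'as~\cite{Bol}, which was first studied with a random initial set by Balogh, Bollob\'as and Morris~\cite{BBM}. When $G$ is a triangle and $c=\alpha=1/2$, the threshold in Theorem~\ref{thm:main} corresponds to the one found by Kor\'andi, Peled and Sudakov~\cite{KPS} for their random triadic process. Morrison and Noel~\cite{MN} checked that the hypotheses of the theorem hold for every strictly $2$-balanced $G$ with at least three edges. Hypotheses of this kind appeared earlier in the work of Bennett and Bohman~\cite{BB} on random greedy independent sets.

\subsection{The Method of Witnesses}

The proof in~\cite{MN} exposes $\cH_q$ gradually. It controls several families of configuration counts by the differential equations method, using the inequalities of Freedman and of Kim and Vu, and then analyses a second process on each side of the threshold. We know of no other proof of the theorem.

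We instead count \emph{witnesses}, that is, collections of hyperedges and initially infected vertices that force a given vertex to become infected. This strategy is well established. Balogh, Bollob\'as and Morris~\cite{BBM} used witnesses for graph bootstrap percolation, and reduced to witnesses of moderate size by an idea of Aizenman and Lebowitz~\cite{AL}. We use their reduction in Section~\ref{sec:sub}.

The work closest to ours is that of Lubetzky and Peled~\cite{LP} on stacked triangulations. They obtain a sharp threshold from the growth rate of the Fuss--Catalan numbers, and they measure how far a witness is from being a tree by its excess. They also make the second moment method work by restricting to trees whose branches at the root have equal size. We borrow all three ideas. Bartha, Kolesnik, Kronenberg and Peled~\cite{BKKP} carried out a similar programme for graph bootstrap percolation with cliques on at least five vertices.

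In both~\cite{LP} and~\cite{BKKP} the difficulty lies in the witnesses that are not trees. These are handled by algebraic shifting in~\cite{LP} and by a detailed structural decomposition in~\cite{BKKP}. In our setting they can be handled by embedding the hyperedges one at a time, as is done in~\cite{MN} for configurations with at most three hyperedges, \emph{provided that the order is chosen well}. The choice of order, made in Lemma~\ref{lem:order}, is the main new ingredient. The resulting count also covers unions of two trees, so it serves for both sides of the threshold.

\subsection{Structure of the Paper}

Section~\ref{sec:outline} contains the definitions and the statement of the central estimate, Proposition~\ref{prop:count}. The two standard results that we quote are in Section~\ref{sec:tools}. We prove Proposition~\ref{prop:count} in Section~\ref{sec:count}, and deduce the two cases of Theorem~\ref{thm:main} in Sections~\ref{sec:sub} and~\ref{sec:super}.

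\section{Outline of the Proof}\label{sec:outline}

From now on $\cH$, $p$ and $q$ are as in Theorem~\ref{thm:main}, and $d$ is sufficiently large. Put
\[
k:=r-1,\qquad \theta:=d^{-1/k},\qquad \rho:=\log^{-K}d,\qquad
\kappa:=\frac{k^k}{(k-1)^{k-1}},\qquad \gamma:=\kappa\, c^{k-1}\alpha .
\]
Thus $k\ge2$, $p=c\theta$ and $q=\alpha\theta$. The first case of the theorem is the \emph{subcritical} case $\gamma<1$, and the second is the \emph{supercritical} case $\gamma>1$. The codegree condition now reads
\begin{equation}\label{eq:codeg}
\Delta_{r-j}(\cH)\le\rho\,\theta^{-j}\qquad\text{for }1\le j\le k-1.
\end{equation}

\subsection{Rules and Diagrams}

A rule is a possible reason for a vertex to be infected.

\begin{defn}
A \emph{rule} is a pair $(u,L)$ with $u\in V(\cH)$ and either $L=\emptyset$ (a \emph{seed rule}) or $L\in N_\cH(u)$ (an \emph{edge rule}). Its \emph{head} is $u$, its \emph{children} are the elements of $L$, and its \emph{support} is $\{u\}\cup L$. A seed rule is \emph{active} if its head lies in $V(\cH)_p$. An edge rule is \emph{active} if its support is a hyperedge of $\cH_q$.
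\end{defn}

We shall count both single witnesses and unions of two witnesses, so we allow a vertex to head two rules.

\begin{defn}\label{def:diagram}
Let $F$ be a set of rules, and let $V(F)$ be the union of their supports. We call $F$ a \emph{diagram rooted at} $v\in V(F)$ if
\begin{enumerate}[(D1)]
\item\label{D1} every vertex of $V(F)$ can be reached from $v$ by repeatedly passing from the head of a rule of $F$ to one of its children,
\item\label{D2} every vertex of $V(F)$ is the head of one or two rules of $F$, and
\item\label{D3} distinct rules of $F$ have distinct supports.
\end{enumerate}
A vertex that heads two rules is \emph{double}. The \emph{type} of $F$ is $(b,s,x)$, where $b$ is the number of edge rules, $s$ is the number of double vertices, and $x:=kb+1-|V(F)|$ is the \emph{excess}. A diagram is \emph{active} if all of its rules are active.
\end{defn}

Let $F$ have type $(b,s,x)$ and $n$ vertices. It has $n+s$ rules, so by~\ref{D3},
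\begin{equation}\label{eq:prob}
\PP(F\text{ is active})=p^{n+s-b}q^b.
\end{equation}
For $w\in V(F)$, let $\deg^+(w)$ be the number of rules headed by $w$. Let $\deg^-(w)$ be the number of rules of which $w$ is a child, increased by one if $w$ is the root. Both numbers are at least one, and
\begin{equation}\label{eq:degs}
s=\sum_{w\in V(F)}\big(\deg^+(w)-1\big),\qquad x=\sum_{w\in V(F)}\big(\deg^-(w)-1\big).
\end{equation}
A diagram with $s=x=0$ is called a \emph{tree}. Its rules form a $k$-ary tree with seed rules at the leaves. Working upwards from the leaves, we see that the root of an active tree is eventually infected.

\subsection{The Central Estimate}

Let $W_v(b,s,x)$ be the expected number of active diagrams of type $(b,s,x)$ rooted at $v$, and set
\[
\sigma:=\rho^{1/(17k^4)}.
\]

\begin{prop}\label{prop:count}
For every vertex $v$ and all integers $b,s,x\ge0$, writing $\ell:=kb+1$, we have
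\[
W_v(b,s,x)\le 2p\,\gamma^b\,(2\ell p)^s\,(\ell^2\sigma/c)^x.
\]
\end{prop}

We only need this for diagrams of polylogarithmic size. Define
\[
m:=\lceil\log^2d\rceil\qquad\text{and}\qquad b_0:=km+1.
\]
Since $K/(17k^4)\ge6k+8$, we have
\begin{equation}\label{eq:sigma}
\sigma=O\big(m^{-3k-4}\big).
\end{equation}
By Proposition~\ref{prop:count}, there is a constant $C=C(r,c)$ such that
\begin{equation}\label{eq:W}
W_v(b,s,x)\le2p\,\gamma^b\,(Cmp)^s\,(Cm^2\sigma)^x\qquad\text{whenever }b\le2b_0.
\end{equation}
Here $mp\le m^2\sigma=o(1)$. So each double vertex and each unit of excess contributes a small factor, and the growth in $b$ is governed by $\gamma$.

When $\gamma<1$, we sum~\eqref{eq:W} with $s=0$ to show that a given vertex is unlikely to be infected. When $\gamma>1$, the expected number of active trees with $b_0$ edge rules is very large. We then use~\eqref{eq:W} with $s\ge1$ to bound the overlaps between them.

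\section{Probabilistic and Enumerative Tools}\label{sec:tools}

The only concentration inequality that we need is the following; see~\cite{Janson} or~\cite[Theorem~2.18]{JLR}.

\begin{thm}[Janson's Inequality]\label{thm:janson}
Let $R$ be a random subset of a finite set $\Gamma$, whose elements are included independently, possibly with different probabilities. Let $(S_i)_{i\in I}$ be a finite family of non-empty subsets of $\Gamma$, and put
\[
\mu:=\sum_{i\in I}\PP(S_i\subseteq R),\qquad
\overline{\Delta}:=\sum_{\substack{(i,j)\in I^2\\ S_i\cap S_j\ne\emptyset}}\PP(S_i\cup S_j\subseteq R),
\]
where the second sum includes the terms with $i=j$. If $\mu>0$, then the probability that $R$ contains none of the sets $S_i$ is at most $\exp(-\mu^2/\overline{\Delta})$.
\end{thm}

We also use the classical count of plane trees (see, for instance,~\cite[Section~2.2]{LP}). The number of rooted trees with $m$ internal nodes, each having an ordered list of exactly $k$ children, is the Fuss--Catalan number
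\begin{equation}\label{eq:FC}
\frac1{(k-1)m+1}\binom{km}{m}=\Theta\big(\kappa^m m^{-3/2}\big),
\end{equation}
where the estimate comes from Stirling's formula.

\section{Counting Diagrams}\label{sec:count}

To prove Proposition~\ref{prop:count}, we describe a diagram by an abstract shape together with an embedding of that shape in $\cH$, and count the two separately. Fix the root $v$ and the type $(b,s,x)$. Put $\ell:=kb+1$, so that the number of vertices is $n:=\ell-x$.

\subsection{Shapes}

Fix a linear order on $V(\cH)$, and list the children of every rule in increasing order. Given a diagram $F$, fix an order of the two rules at each double vertex, and label $V(F)$ breadth first as follows. The root has label $1$. For $i=1,2,\dots$ in turn, read the rule or rules headed by the vertex labelled $i$, and give each unlabelled child the next unused label. By~\ref{D1}, every vertex receives a label.

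The \emph{shape} of $F$ is the list of its rules in the order read, with each vertex replaced by its label. We use the same terminology for shapes as for diagrams. An \emph{embedding} of a shape is an injection $\phi:\{1,\dots,n\}\to V(\cH)$ with $\phi(1)=v$ that maps the support of each edge rule to a hyperedge, and is increasing along each list of children. Every diagram is the image of its shape under an embedding.

\begin{lem}\label{lem:shapes}
There are at most $2\kappa^b(2\ell)^s\ell^{2x}$ shapes of type $(b,s,x)$.
\end{lem}

\begin{proof}
There are at most $\ell^s$ choices for the set of double vertices, and this set determines the heads of the $n+s\le\ell+s$ rules in the list. There are at most $\binom{\ell+s}{b}$ ways to decide which of them are edge rules. Exactly $x$ of the $kb$ entries for children repeat a label that has already been assigned. The positions and values of these entries can be chosen in at most $\ell^{2x}$ ways, and the remaining entries are $2,3,\dots,n$ in order. Finally, $\binom{\ell+s}{b}k^{-b}(1-1/k)^{\ell+s-b}$ is a binomial probability and hence at most one. Therefore
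\[
\binom{\ell+s}{b}\le\kappa^b\Big(\frac{k}{k-1}\Big)^{1+s}\le2^{1+s}\kappa^b.\qedhere
\]
\end{proof}

\subsection{Explorations}

An \emph{exploration} of a shape is an ordering $e_1,\dots,e_b$ of its edge rules in which the head of each rule is either the root or a child of an earlier rule. The root is \emph{revealed} at step $0$. Any other vertex is \emph{revealed} at step $i$ if $e_i$ is the first rule of which it is a child.

\begin{defn}
The rule $e_i$ is \emph{defective} if one of its children is revealed before step $i$. An edge rule is \emph{completed} at the last step that reveals a vertex of its support. A step is \emph{cheap} if some defective rule is completed at that step.
\end{defn}

Each cheap step saves a factor of $\rho$ in the number of embeddings.

\begin{lem}\label{lem:embed}
A shape that has an exploration with $g$ cheap steps has at most $\theta^{1-n}\rho^g$ embeddings.
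\end{lem}

\begin{proof}
We choose the images of the vertices in the order in which they are revealed. For an edge rule $e$, write $\phi(e)$ for the image of its support. Suppose that step $i\ge1$ reveals $j$ vertices. Their images are determined by the hyperedge $\phi(e_i)$, because $\phi$ is increasing on the children of $e_i$. It suffices to show that, given the earlier choices, there are at most $\theta^{-j}$ possibilities for $\phi(e_i)$, and at most $\rho\theta^{-j}$ if the step is cheap.

If $j=0$, then there is nothing to choose and the step is not cheap. If $1\le j\le k-1$, then we already know $r-j$ vertices of $\phi(e_i)$, so~\eqref{eq:codeg} leaves at most $\rho\theta^{-j}$ possibilities. If $j=k$, then there are at most $d=\theta^{-k}$ possibilities.

It remains to consider a cheap step with $j=k$. Write $e_i=(u,L)$. This rule is not defective, so the step completes some other rule $f$. The support of $f$ meets $L$ in $t\ge1$ vertices, and its other $r-t$ vertices were revealed earlier.

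Suppose that $t\le k-1$. By~\eqref{eq:codeg}, there are at most $\rho\theta^{-t}$ possibilities for $\phi(f)$. Once it is chosen we know $1+t$ vertices of $\phi(e_i)$, which leaves at most $\rho\theta^{-(k-t)}$ possibilities for $\phi(e_i)$. The product is at most $\rho\theta^{-k}$.

Suppose instead that $t=k$. Then the support of $f$ is $\{u'\}\cup L$, where $u'$ was revealed earlier and $u'\ne u$ by~\ref{D3}. Hence $\phi(L)$ lies in $N_\cH(\phi(u))\cap N_\cH(\phi(u'))$, which has at most $\rho d=\rho\theta^{-k}$ elements.
\end{proof}

A shape of large excess has many defective rules, but a single step may complete many of them at once. This requires a vertex that lies in many rules. The remedy is to reveal such vertices as early as possible.

\begin{lem}\label{lem:order}
Every shape of excess $x$ has an exploration with at least $x/(17k^4)$ cheap steps.
\end{lem}

\begin{proof}
Put $D:=8k^2$. Call a vertex $w$ \emph{heavy} if $\deg^-(w)>D$, and \emph{light} otherwise. We build the exploration greedily. At each step we choose an unused edge rule whose head has been revealed, and \emph{whenever possible we choose one with an unrevealed heavy child}. By~\ref{D1}, this continues until all the edge rules have been used. Call a step $i\ge1$ \emph{urgent} if it reveals a heavy vertex. By~\eqref{eq:degs}, there are at most $x/D$ heavy vertices, and hence at most $x/D$ urgent steps.

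The $b$ edge rules have $kb$ children in total, counted with multiplicity, and they reveal only $n-1=kb-x$ vertices. So at least $x/k$ rules are defective. For each defective rule $f$, choose a vertex $z(f)$ of its support that is revealed at the step completing $f$. This step is cheap, and it is not step $0$. Let $g$ be the number of cheap steps.

The cheap steps reveal at most $kg$ vertices, and a light vertex lies in at most $D+2$ rules. Thus $z(f)$ is light for at most $k(D+2)g$ defective rules $f$.

Now suppose that $z(f)$ is heavy, and let $h$ be the step that reveals the head of $f$. If $z(f)$ is also revealed at step $h$, then step $h$ is urgent. Otherwise $z(f)$ is a child of $f$ that is still unrevealed after step $h$. In that case $f$ is available at step $h+1$ and has an unrevealed heavy child, so step $h+1$ is urgent. There are therefore at most $2x/D$ possible values of $h$. Each step reveals at most $k$ vertices, and each vertex heads at most two rules. Thus $z(f)$ is heavy for at most $4kx/D=x/(2k)$ defective rules $f$.

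Altogether $x/k\le k(D+2)g+x/(2k)$, which gives $g\ge x/(16k^4+4k^2)\ge x/(17k^4)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
By Lemmas~\ref{lem:embed} and~\ref{lem:order}, each shape has at most $\theta^{1-n}\sigma^x$ embeddings. Since $n-1-b=(k-1)b-x$, we have
\[
\theta^{1-n}\,p^{n+s-b}q^b=p^{1+s}c^{n-1-b}\alpha^b=p^{1+s}(c^{k-1}\alpha)^b c^{-x}.
\]
By~\eqref{eq:prob}, each shape therefore contributes at most $p^{1+s}(c^{k-1}\alpha)^b(\sigma/c)^x$ to $W_v(b,s,x)$. Multiplying by the bound in Lemma~\ref{lem:shapes} gives the result.
\end{proof}

\section{The Subcritical Case}\label{sec:sub}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $\gamma<1$]
Run the process in $\cH_q$, and assign one active rule to each vertex $u$ that is eventually infected. If $u$ is infected initially, take its seed rule. Otherwise take an active edge rule with head $u$ whose children are all infected strictly before $u$. The head of an assigned rule is the unique last vertex of its support to be infected, so the assigned rules have distinct supports.

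Let $F_u$ consist of the rules assigned to $u$ and to all the vertices that can be reached from $u$ through assigned rules. Then $F_u$ is an active diagram rooted at $u$ with no double vertices. Let $b(u)$ be its number of edge rules.

Suppose that some infected vertex $u$ has $b(u)>m$, and take such a $u$ that is infected as early as possible. Then $F_u$ is the union of one edge rule and the diagrams $F_w$ of its $k$ children $w$, each of which has $b(w)\le m$. Hence $m<b(u)\le km+1=b_0$.

Fix a vertex $v$. If $v$ is eventually infected, then either $b(v)\le m$, or some vertex $u$ has $m<b(u)\le b_0$. By~\eqref{eq:W}, we have $\sum_{x\ge0}W_u(b,0,x)\le4p\gamma^b$ for every vertex $u$ and every $b\le b_0$. A union bound now gives
\[
\PP(v\text{ is eventually infected})\le\sum_{b=0}^m4p\gamma^b+d^\beta\sum_{b=m+1}^{b_0}4p\gamma^b
\le\frac{4p\,(1+d^\beta\gamma^m)}{1-\gamma}=O(p),
\]
since $m\ge\log^2d$. The probability of percolation is no larger.
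\end{proof}

\section{The Supercritical Case}\label{sec:super}

Now let $\gamma>1$, and fix a vertex $v$. Let $\cT$ be the family of trees rooted at $v$ in which $v$ heads an edge rule, and each of the $k$ \emph{branches}, that is, the subtrees rooted at the children of this rule, has exactly $m$ edge rules. Every tree in $\cT$ has $b_0$ edge rules.

We apply Theorem~\ref{thm:janson} with $\Gamma$ consisting of the singletons and the hyperedges of $\cH$, and with $R$ consisting of those that are selected in $V(\cH)_p$ and $\cH_q$. Each tree in $\cT$ is represented by the set of its supports. Thus $\mu$ is the expected number of active trees in $\cT$, and $\overline{\Delta}$ is the sum of $\PP(T\text{ and }T'\text{ are active})$ over all ordered pairs of trees in $\cT$ that share a support.

\begin{lem}\label{lem:mu}
We have $\mu=\Omega\big(p\,\gamma^{b_0}m^{-3k/2}\big)$.
\end{lem}

\begin{proof}
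By~\eqref{eq:FC}, there are $\Theta(\kappa^{b_0}m^{-3k/2})$ ways to choose the $k$ branches as plane trees. Embed the resulting plane tree from the root downwards. At each internal node, choose a hyperedge that contains the image of that node and no other vertex used so far, and assign its remaining vertices to the children in increasing order. By~\eqref{eq:codeg}, $\Delta_2(\cH)\le\rho\theta d$. So the number of choices at each internal node is at least
\[
(1-\rho)d-(kb_0+1)\rho\theta d\ge(1-2\rho)d.
\]
Different plane trees and different choices give different members of $\cT$. Each member is active with probability $p\,(p^{k-1}q)^{b_0}$. The lemma follows, because $dp^{k-1}q=c^{k-1}\alpha$ and $(1-2\rho)^{b_0}=1-o(1)$.
\end{proof}

To bound $\overline{\Delta}$ we merge each pair of trees into a diagram. The next lemma limits the number of pairs that give the same diagram.

\begin{lem}\label{lem:mult}
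Let $F$ be a diagram of type $(b,s,x)$ rooted at $v$. There are at most $2^{s+x}$ trees rooted at $v$ all of whose supports are supports of $F$.
\end{lem}

\begin{proof}
Build such a tree from the root downwards. On arriving at a vertex $w$, we must choose the support of the rule that it heads. This is a support of $F$ containing $w$, and if $w\ne v$ it is not the support through which we arrived. In either case there are $\deg^+(w)+\deg^-(w)-1$ options. No vertex is visited twice, so by~\eqref{eq:degs} the number of trees is at most
\[
\prod_{w\in V(F)}\big(\deg^+(w)+\deg^-(w)-1\big)\le\prod_{w\in V(F)}2^{\deg^+(w)+\deg^-(w)-2}=2^{s+x}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:Delta}
We have $\overline{\Delta}\le\mu+O\big(p^2\gamma^{2b_0}(m\gamma^{-m}+m^3\sigma)\big)$.
\end{lem}

\begin{proof}
Let $T,T'\in\cT$ share a support. Form $F$ by adding to $T$ each rule of $T'$ whose support is not already a support of $T$. If a vertex $w$ of $T'$ does not belong to $T$, then both rules of $T'$ that contain $w$ are added. So $w$ heads a rule of $F$ and, by induction on its depth in $T'$, it can be reached from $v$ in $F$. It follows that $F$ is a diagram rooted at $v$, and its type $(b,s,x)$ satisfies $b\le2b_0$. Moreover, $F$ is active exactly when both $T$ and $T'$ are active. By Lemma~\ref{lem:mult}, each $F$ arises from at most $4^{s+x}$ pairs. We split the pairs into three cases.

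\smallskip
\emph{Case 1: $s=0$.} No vertex of $T$ heads a second rule, so $F=T$ by~\ref{D1}. Lemma~\ref{lem:mult} then gives $T'=T$. These pairs contribute $\mu$.

\smallskip
\emph{Case 2: $s=1$ and $x=0$.} Every vertex has $\deg^-=1$, so the rules of $F$ branch out from $v$ without meeting again, and there is a single double vertex $w$. In the procedure of Lemma~\ref{lem:mult}, the only choice is between the two rules headed by $w$. The trees $T$ and $T'$ choose differently there, since otherwise $F=T$. If $w=v$, then they share no support, contrary to assumption. So $w\ne v$, and the two trees share the $k-1\ge1$ branches that do not contain $w$. Hence $b\le2b_0-m$, and by~\eqref{eq:W} these pairs contribute at most
\[
\sum_{b\le2b_0-m}4W_v(b,1,0)=O\big(mp^2\gamma^{2b_0-m}\big).
\]

\smallskip
\emph{Case 3: $s\ge1$ and $s+x\ge2$.} By~\eqref{eq:W} and the fact that $mp\le m^2\sigma=o(1)$, these pairs contribute at most
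\[
\sum_{b\le2b_0}2p\gamma^b\sum_{\substack{s\ge1,\ x\ge0\\ s+x\ge2}}(4Cmp)^s(4Cm^2\sigma)^x
=O\big(p\gamma^{2b_0}\cdot mp\cdot m^2\sigma\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $\gamma>1$]
Since $m\ge\log^2d$, the quantity $\gamma^m$ grows faster than every power of $d$. By Lemma~\ref{lem:mu}, so does $\mu$. Lemmas~\ref{lem:mu} and~\ref{lem:Delta}, together with~\eqref{eq:sigma}, therefore give
\[
\frac{\overline{\Delta}}{\mu^2}\le\frac1\mu+O\big(m^{3k+1}\gamma^{-m}+m^{3k+3}\sigma\big)=O(1/m).
\]
By Theorem~\ref{thm:janson}, with probability $1-e^{-\Omega(\log^2d)}$ some tree in $\cT$ is active, and then $v$ is eventually infected. A union bound over the at most $d^\beta$ choices of $v$ completes the proof.
\end{proof}

\end{document}
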